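\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the sharp stability criterion for convective Turing patterns}
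\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Wheeler and Zumbrun for small periodic traveling waves near a convective Turing bifurcation, for quasilinear systems of any order. The critical Floquet eigenvalues are those of a $2\times2$ matrix whose quadratic part is determined by symmetry, and a single inequality of Hurwitz type treats all small Floquet numbers at once. The argument also corrects the theorem. For an open set of coefficients the long-wave Eckhaus condition does not imply stability. We obtain the exact threshold, which recovers the original criterion in every case in which it is valid.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the main theorem of Wheeler and Zumbrun \cite{WZ2}. That theorem, continuing work of \cite{M,S,SZJV} on particular models, asserts that small convective Turing patterns are diffusively stable inside the Eckhaus band \cite{E} and unstable outside it. We prove the second assertion as stated. The first turns out to need a restriction on the coefficients. We prove it under the necessary and sufficient restriction, and find the true stability band in the remaining cases. No result of \cite{WZ1,WZ2} is used in the proofs.\footnote{Statements and numbering from \cite{WZ2} refer to the arXiv version. We have not compared the journal text.}

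As in \cite{WZ1,WZ2}, consider
\begin{equation}\label{pde}
u_t=L(\partial_x,\mu)u+N(u,\partial_xu,\dots,\partial_x^mu,\mu),
\qquad L(\partial_x,\mu)=\sum_{j=0}^mL_j(\mu)\partial_x^j,
\end{equation}
with $u\in\RR^n$ and $m\ge1$. Here $L_j$ and $N$ are real and smooth, and for each $\mu$ the function $N$ vanishes to second order at the origin. In particular, $N$ may be any quasilinear term. Write $S(k,\mu)=L(ik,\mu)$ for the symbol.

\begin{hypothesis}[Turing bifurcation]\label{hyp1}
There is $k_*>0$ such that:

\noindent (H1) $\Re\spec S(k,\mu)<0$ for $\mu<0$ and $k\in\RR$.

\noindent (H2) $S(k_*,0)$ has an algebraically simple eigenvalue $i\Omega_*\in i\RR$, and its other eigenvalues have negative real part.

\noindent (H3) $\Re\spec S(k,0)<0$ for $k\ne\pm k_*$.

\noindent (H4) The continuation $\tl(k,\mu)$ of $i\Omega_*$ has $\Re\tl_\mu>0$, $\Re\tl_k=0$ and $\Re\tl_{kk}<0$ at $(k_*,0)$.
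\end{hypothesis}

These conditions give no uniform control as $|k|\to\infty$. For that purpose \cite[\S4]{WZ2} appeals, within the proof, to ellipticity of $L$. We make the requirement explicit.

\begin{hypothesis}[High frequencies]\label{hyp2}
\

\noindent (H5) The coefficient of $\partial_x^m$ in $L(\partial_x,0)-(\Omega_*/k_*)\partial_x$ is invertible.

\noindent (H6) For some $m_0\le m$ and $\delta_0,C>0$, $N$ involves only derivatives of order $\le m_0$, and
\[
|(\lambda-S(k,\mu))^{-1}|\le C|k|^{-m_0}\quad\text{for }\Re\lambda\ge-\delta_0,\ |k|\ge C,\ |\mu|\le\delta_0 .
\]
\end{hypothesis}

Both hold with $m_0=m$, hence for every $N$, if $m$ is even and $\Re\spec(i^mL_m(0))<0$, as one sees on dividing $\lambda-S$ by $k^m$. This is the elliptic case in the sense of \cite[\S2]{WZ1}. Taking $m=1$, $m_0=0$ allows nonresonant semilinear hyperbolic systems with damped high frequencies. Example \ref{ex2} shows that (H6) cannot be omitted.

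\subsection{Existence}
We seek waves $u=U(\xi)$, $\xi=kx+\Omega t$, with $U$ of period $2\pi$. Below, $\partial=\partial_\xi$, Sobolev spaces are $2\pi$-periodic, and $\hat v(\eta)$, $\eta\in\ZZ$, are Fourier coefficients. Put
\[
\cN(U;k,\mu)=N(U,k\partial U,\dots,(k\partial)^mU,\mu),\qquad A_0=L(k_*\partial,0)-\Omega_*\partial .
\]
Let $\ell,r$ be left and right eigenvectors in (H2) with $\ell r=1$, and let $V_0=e^{i\xi}r+e^{-i\xi}\bar r$. Expand $\cN(U;k_*,0)=\cQ(U,U)+\cC(U,U,U)+\cdots$ with symmetric forms $\cQ,\cC$. By (H3), there is a unique $V_1$ with Fourier modes $0,\pm2$ such that $A_0V_1=-\cQ(V_0,V_0)$. The Landau constant is
\begin{equation}\label{gamma}
\gamma=\ell\,\big[2\cQ(V_0,V_1)+\cC(V_0,V_0,V_0)\big]^{\wedge}(1).
\end{equation}
The convention of \cite{WZ2} differs by a positive factor. As there, we assume supercriticality, $\Re\gamma<0$. Passing to the frame of the group velocity and rescaling $t$, $\mu$ and $r$, we may suppose that at $(k_*,0)$
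\begin{equation}\label{normal}
\tl_k=0,\qquad -\tfrac12\tl_{kk}=1+i\alpha,\qquad \tl_\mu=b,\quad \Re b=1,\qquad \gamma=-(1+i\beta),
\end{equation}
with $\alpha,\beta\in\RR$. The associated complex Ginzburg--Landau equation is
\begin{equation}\label{cgl}
A_t=(1+i\alpha)A_{xx}+b\mu A-(1+i\beta)|A|^2A .
\end{equation}
We use the amplitude $a$ and the detuning $q=k-k_*$ as parameters.

\begin{proposition}[Existence; cf.\ \cite{WZ1}]\label{exist}
There are smooth functions $V\in H^{m+1}$, $\mu$ and $\Omega$ of $(a,q)$ near $(0,0)$, equal to $V_0$, $0$ and $\Omega_*$ at the origin, such that $U=aV$ is the profile of a wave of \eqref{pde}. The functions $\mu,\Omega$ are even in $a$, replacing $a$ by $-a$ translates $U$ by $\pi$, and
\begin{equation}\label{disp}
i(\Omega-\Omega_*)=b\mu-(1+i\alpha)q^2-(1+i\beta)a^2+O(|a|^3+|q|^3).
\end{equation}
Every nonzero wave with $U$ small in $H^{m+1}$ and $(k,\mu,\Omega)$ near $(k_*,0,\Omega_*)$ is a translate of one of these, with $a>0$.
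\end{proposition}

For $a>0$ write $\mu=\eps^2$ and $q=\eps\kappa$, with $\eps>0$. The real part of \eqref{disp} gives
\begin{equation}\label{scale}
\eps^2=(a^2+q^2)(1+O(\eps)),\qquad \kappa^2=\frac{q^2}{a^2+q^2}+O(\eps).
\end{equation}
Since $\mu$ is even in $a$ and $\partial_a^2\mu>0$, the pair $(\eps,\kappa)$ determines the wave, which we denote by $U^{\eps,\kappa}$. On any range $\kappa^2\le1-\nu$, $\nu>0$, the implicit function theorem applied to $\eps^{-2}\mu(\eps\hat a,\eps\kappa)=1$ shows that the wave exists for small $\eps$, with
\begin{equation}\label{ahat}
a=\eps\hat a(\eps,\kappa),\qquad \hat a\text{ smooth up to }\eps=0,\qquad \hat a(0,\kappa)=\sqrt{1-\kappa^2}.
\end{equation}
These are the waves of \cite[Proposition 1.1]{WZ2}, in units in which the existence boundary is $\kappa_E=1$.

\subsection{Stability}
The linearization about $U$ in the co-moving frame is $\cB=L(k\partial,\mu)-\Omega\partial+D\cN(U)$. Its spectrum on the line is the union of the spectra of the Floquet operators
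\[
\cB_\sigma=e^{-i\sigma\xi/k}\,\cB\,e^{i\sigma\xi/k},\qquad |\sigma|\le k/2,
\]
acting on periodic $L^2$ with domain $H^m$ \cite{G}. The wave is \emph{diffusively stable}, in the sense of Schneider \cite{S}, if for some $\theta>0$
\begin{equation}\label{diff}
0\text{ is a simple eigenvalue of }\cB_0,\qquad \Re\spec\cB_\sigma\le-\theta\sigma^2\quad\text{for }|\sigma|\le k/2 .
\end{equation}
It is \emph{exponentially unstable} if some $\cB_\sigma$ has an eigenvalue with positive real part. Define
\begin{equation}\label{h}
h(y)=\frac{(1+y)^2\big(2(1+\alpha\beta)+(1+\alpha^2)y\big)}{(1+y)^2+(\beta+\alpha y)^2},\qquad h_c=\min_{y\ge0}h(y).
\end{equation}
The minimum exists because $h(y)\to\infty$ as $y\to\infty$, and it has the sign of $1+\alpha\beta$. For $1+\alpha\beta\ge0$, set
\begin{equation}\label{kappas}
\kappa_c^2=\frac{h_c}{4+h_c},\qquad
\kappa_S^2=\frac{h(0)}{4+h(0)}=\frac{1+\alpha\beta}{3+\alpha\beta+2\beta^2}.
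\end{equation}
The second number is the Eckhaus boundary of \cite[Remark 2.1]{WZ2}.

\begin{theorem}[Stability]\label{main}
Assume Hypotheses \ref{hyp1}--\ref{hyp2} and $\Re\gamma<0$. If $1+\alpha\beta\ge0$, then for each $\nu>0$ there are $\eps_0,\theta>0$ such that, for $0<\eps<\eps_0$, the wave $U^{\eps,\kappa}$

\noindent {\rm(i)} satisfies \eqref{diff} if $\kappa^2\le\kappa_c^2-\nu$;

\noindent {\rm(ii)} is exponentially unstable if $\kappa^2\ge\kappa_c^2+\nu$.

\noindent If $1+\alpha\beta<0$, all sufficiently small waves are exponentially unstable.
\end{theorem}

Theorem 1.2 of \cite{WZ2} is this statement for a nonempty Eckhaus band, $1+\alpha\beta>0$, with $\kappa_S$ in place of $\kappa_c$. The two thresholds compare as follows.

\begin{proposition}\label{compare}
Let $1+\alpha\beta>0$. Then $0<\kappa_c\le\kappa_S$, with equality if and only if
\begin{equation}\label{cond}
(1+\alpha^2)(1+\beta^2)(1+y)^2\ge2(1+\alpha\beta)(\alpha-\beta)\big(2\beta+(\alpha+\beta)y\big)\quad\text{for all }y\ge0 .
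\end{equation}
This holds if $|\alpha|\le|\beta|$ or $\alpha\beta\le0$. It fails for $(\alpha,\beta)=(5,1)$, where $\kappa_c^2<\frac12$ and $\kappa_S^2=\frac35$.
\end{proposition}

Thus the instability half of \cite[Theorem 1.2]{WZ2} always holds, and the stability half holds exactly when \eqref{cond} does. This includes the reflection-symmetric case $\alpha=\beta=0$, where $\kappa_c^2=\frac13$. Example \ref{ex1} is an explicit counterexample with $(\alpha,\beta)=(5,1)$.

The further conclusion of linear and nonlinear stability in \cite{WZ2} is an appeal to the general theory \cite{S,JZ,SSSU,JNRZ}, whose spectral hypothesis is \eqref{diff}. It carries over to case (i) to the same extent. Like \cite{WZ2}, we establish \eqref{diff} and do not reprove that theory.

\subsection{Behavior and spectral expansion}
The same argument yields the second main result of \cite{WZ2}, their Theorem 1.3.

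\begin{theorem}[Spectral expansion]\label{main2}
Under the same hypotheses there is $\delta>0$ such that, for $\eps$ and $|\sigma|$ small, $\spec\cB_\sigma$ consists of two eigenvalues $\lambda_1,\lambda_2=O(\eps+|\sigma|)$ and a part contained in $\Re\lambda<-\delta$. Set $\sigma=\eps s$ and $\hat\lambda_j=\eps^{-2}(\lambda_j+i\sigma\Omega/k)$. For each $\nu>0$, uniformly for $\kappa^2\le1-\nu$ and small $\eps,s$,
\begin{equation}\label{expansion}
\begin{aligned}
\hat\lambda_1&=-2(1-\kappa^2)+O(\eps+|s|),\\
\hat\lambda_2&=\big(2i\kappa(\beta-\alpha)+O(\eps)\big)s-\Big(1+\alpha\beta-\frac{2\kappa^2(1+\beta^2)}{1-\kappa^2}+O(\eps)\Big)s^2+O(|s|^3).
\end{aligned}
\end{equation}
\end{theorem}

Without the $O(\eps)$ terms these are the expansions for \eqref{cgl}. The imaginary shift $i\sigma\Omega/k$ accounts for the motion of the wave relative to the frame of \eqref{cgl}.

\subsection{Discussion and open problems}
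The proof in \cite{WZ2} uses a Lyapunov--Schmidt reduction depending on $\lambda$. It expands the reduced equation term by term to recover $\gamma$ and $\tl_{kk}$, revisits the expansion for nonlinearities with derivatives, eliminates $\lambda$, and then treats three ranges of $\sigma/\eps$ separately. The middle range (``region 2'' at the end of \cite[\S4]{WZ2}) is where $\kappa^2<\kappa_S^2$ is asserted, incorrectly, to imply stability of the Ginzburg--Landau spectrum.

We replace these steps by two observations. First, the critical eigenvalues are those of a smooth matrix $M(a,q,\sigma)$ that is even in $a$. Its quadratic part is therefore determined by the case $a=0$, which has constant coefficients, and the case $q=\sigma=0$, which is obtained by differentiating the family of waves. The form of $N$ plays no role. Second, stability is decided by one real polynomial in the entries of $M$ and $\bar M$, and this quantity is exactly divisible by $\sigma^2$. After division, one error estimate is good for all ratios $\sigma/\eps$.

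The individual tools are known. The existence proof is the argument of Crandall and Rabinowitz \cite{CR}. Reduction by spectral projection is from Kato \cite{K}. Its use for small waves, with the reduced matrix read off from the cases of zero amplitude and zero Floquet number, follows Gallay and Haragus \cite{GH}; see also \cite{ARS}. Differentiation of the existence problem appears in \cite[\S3]{WZ2}, where it serves to refine an error term. The Hurwitz criterion for complex polynomials is classical \cite{Bi}, and a criterion of this type is applied to the critical pair of Kuramoto--Sivashinsky waves in \cite{KS}.

For \eqref{cgl} itself, it is known that short waves can destabilize a plane wave before the Eckhaus boundary is reached. See Stuart and DiPrima \cite{SD}, Matkowsky and Volpert \cite{MV}, and van Harten \cite{vH}, who determined the region \eqref{cond}; recent accounts are \cite{HRS,Bu}. Section \ref{s:cgl} rederives what we need of this. Our contribution is the short passage from \eqref{cgl} to \eqref{pde}, and the resulting correction.

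We do not treat waves with $\kappa^2-\kappa_c^2=o(1)$, or the nonlocal extension sketched in \cite[\S5]{WZ2}. It would be interesting to know whether the method also shortens the analysis of systems with conservation laws \cite{WZ3}.

\section{Linear stability of Ginzburg--Landau plane waves}\label{s:cgl}

Let $M$ be a complex $2\times2$ matrix. Its eigenvalues are $\lambda_{1,2}=\frac12\tr M\mp\sqrt w$, where $w=(\frac12\tr M)^2-\det M$. With $p=-\frac12\Re\tr M$, define
\begin{equation}\label{Delta}
\Delta(M):=p^2(p^2-\Re w)-\tfrac14(\Im w)^2=\tfrac14\,\Re\lambda_1\,\Re\lambda_2\,|\lambda_1+\bar\lambda_2|^2 .
\end{equation}
For the equality, note that if $\sqrt w=X+iY$ then both sides equal $(p^2-X^2)(p^2+Y^2)$. The first expression shows that $\Delta$ is a homogeneous quartic polynomial in the real and imaginary parts of the entries. The second shows that $\Delta<0$ forces an eigenvalue with positive real part, and that $\Delta>0$ together with $p>0$ forces $\Re\lambda_1,\Re\lambda_2<0$.

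Perturb a plane wave of \eqref{cgl} by writing $A=(a+B)e^{i(qx+\omega t)}$. The linearized equation is
\[
B_t=(1+i\alpha)(B_{xx}+2iqB_x)-(1+i\beta)a^2(B+\bar B).
\]
Its symbol at wave number $\sigma$, acting on $(B,\bar B)$, is
\begin{equation}\label{M0}
M_0(z)=-\begin{pmatrix}(1+i\alpha)(\sigma^2+2q\sigma)&0\\0&(1-i\alpha)(\sigma^2-2q\sigma)\end{pmatrix}
+a^2\begin{pmatrix}\gamma&\gamma\\ \bar\gamma&\bar\gamma\end{pmatrix},
\end{equation}
where $z=(a,q,\sigma)$ and $\gamma=-(1+i\beta)$. For this matrix,
\begin{equation}\label{trw}
\tfrac12\tr M_0=-(a^2+\sigma^2)-2i\alpha q\sigma,\qquad
w=\big(2q\sigma+i(\beta a^2+\alpha\sigma^2)\big)^2+(1+\beta^2)a^4 .
\end{equation}
Hence $p=a^2+\sigma^2$, and $\Delta(M_0)=\sigma^2D(z)$ with the homogeneous sextic
\[
D(z)=(a^2+\sigma^2)^2\big(2(1+\alpha\beta)a^2+(1+\alpha^2)\sigma^2-4q^2\big)-4q^2(\beta a^2+\alpha\sigma^2)^2 .
\]
Equivalently,
\begin{equation}\label{D}
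D(z)=\begin{cases}a^4\big((1+y)^2+(\beta+\alpha y)^2\big)\big(h(y)a^2-4q^2\big),& a\ne0,\ y=\sigma^2/a^2,\\[2pt]
(1+\alpha^2)\sigma^4(\sigma^2-4q^2),&a=0.\end{cases}
\end{equation}

\begin{lemma}\label{cones}
Let $\rho^2=a^2+q^2$. For each $\nu>0$ there are $c,C>0$ such that:

\noindent {\rm(i)} If $4q^2-h_ca^2\le-\nu\rho^2$, then $D(z)\ge c|z|^6$ and $a^2+\sigma^2\ge c|z|^2$ for all $\sigma\in\RR$.

\noindent {\rm(ii)} If $4q^2-h_ca^2\ge\nu\rho^2>0$, then $D(z)\le-c\rho^6$ for some $\sigma$ with $0<|\sigma|\le C\rho$.
\end{lemma}

\begin{proof}
(i) On this closed cone, $a=0$ implies $q=0$. So, by \eqref{D}, both $D$ and $a^2+\sigma^2$ are positive there for $z\ne0$. Homogeneity and compactness give the bounds.

(ii) By homogeneity take $\rho=1$. If $a\ne0$, then $D<0$ when $\sigma^2/a^2$ is close to a minimizer of $h$. If $a=0$, then $D<0$ at $\sigma=1$. In either case some $\sigma\ne0$ gives $D<0$, and the same $\sigma$ works for nearby $(a,q)$. By compactness, finitely many values of $\sigma$ suffice, with a uniform $c$.
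\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
We have $0<h_c\le h(0)=2(1+\alpha\beta)/(1+\beta^2)$. Clearing the denominator, $h(y)\ge h(0)$ becomes
\[
(1+\alpha^2)\,y(1+y)^2\ge h(0)\big[(\beta+\alpha y)^2-\beta^2(1+y)^2\big].
\]
The bracket equals $(\alpha-\beta)y(2\beta+(\alpha+\beta)y)$, which gives \eqref{cond}. If $|\alpha|\le|\beta|$, the bracket is nonpositive. If $\alpha\beta\le0$, it is at most $\alpha^2y^2$, while $h(0)\le2$ and $(1+y)^2\ge2y$. For $(\alpha,\beta)=(5,1)$ we find $h(0)=6$ and $h(1)=\frac{19}5<4$.
\end{proof}

\section{Existence and co-periodic modes}\label{s:exist}

Define
\[
\Lambda v=\big(\ell\hat v(1),\ \bar\ell\hat v(-1)\big)^T,\qquad E(c_1,c_2)^T=c_1e^{i\xi}r+c_2e^{-i\xi}\bar r,\qquad Tv=v(\cdot+\pi).
\]
The operator $A_0$ acts on the mode $\eta$ by $S(\eta k_*,0)-i\eta\Omega_*$. For $\eta\ne\pm1$ this matrix is invertible by (H3), with inverse $O(|\eta|^{-m})$ at infinity by (H5). With (H2), it follows that $A_0:H^{m+1}\to H^1$ has kernel $\operatorname{ran}E$, satisfies $\Lambda A_0=0$, and maps $\ker\Lambda$ isomorphically onto $\ker\Lambda$.

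\begin{proof}[Proof of Proposition \ref{exist}]
For real $V$ we solve
\begin{equation}\label{profile}
L(k\partial,\mu)V-\Omega V'+a^{-1}\cN(aV;k,\mu)=0,\qquad \ell\hat V(1)=1 .
\end{equation}
The left side of the first equation is smooth with values in $H^1$, also at $a=0$, where the nonlinear term vanishes. At $a=q=0$ we have the solution $(V,\mu,\Omega)=(V_0,0,\Omega_*)$, and the derivative there is
\[
(W,\dot\mu,\dot\Omega)\mapsto A_0W+\dot\mu L_\mu V_0-\dot\Omega V_0',\qquad W\in\ker\Lambda,
\]
with $L_\mu=\partial_\mu L(k_*\partial,0)$. The first component of $\Lambda$ applied to this expression is $b\dot\mu-i\dot\Omega$, which is an isomorphism $\RR^2\to\CC$ because $\Re b=1$. So the derivative is invertible, and the implicit function theorem gives the family. Equation \eqref{profile} is invariant under $(a,V)\mapsto(-a,-TV)$. By uniqueness, $\mu$ and $\Omega$ are even in $a$, and $U(-a,q)=TU(a,q)$.

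At $a=0$, the first Fourier mode of \eqref{profile} shows that $i\Omega$ is an eigenvalue of $S(k,\mu)$. Therefore
\begin{equation}\label{a0}
i\Omega=\tl(k,\mu)\qquad(a=0),
\end{equation}
and \eqref{normal} gives $\mu=O(q^2)$ and \eqref{disp} on this axis. At $q=0$, write $\mu=\mu_2a^2+\cdots$ and $\Omega=\Omega_*+\Omega_2a^2+\cdots$. The terms of order $a$ in \eqref{profile} give $V=V_0+aV_1+O(a^2)$. Applying $\Lambda$ to the terms of order $a^2$ gives, by \eqref{gamma},
\begin{equation}\label{landau}
b\mu_2-i\Omega_2+\gamma=0 .
\end{equation}
So \eqref{disp} holds on both axes, and there is no $aq$ term by evenness.

Finally, any small wave with parameters near $(k_*,0,\Omega_*)$ has $\|A_0U\|_{H^1}=o(\|U\|_{H^{m+1}})$. Hence $U-E\Lambda U=o(\|U\|)$ in $H^{m+1}$. If $U\neq0$, we may translate so that $a:=\ell\hat U(1)>0$. Then $U/a$ is close to $V_0$ and solves \eqref{profile}, so it belongs to the family.
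\end{proof}

The following lemma contains all the co-periodic information we need.

\begin{lemma}\label{modes}
For all small $(a,q)$ we have $\cB_0V'=0$ and $V'\ne0$. At $q=0$,
\[
\cB_0\,\partial_aU=a^2f+O(a^3)\ \text{ in }L^2,\qquad\text{where }\Lambda f=2(\gamma,\bar\gamma)^T .
\]
\end{lemma}

\begin{proof}
For the first statement, differentiate \eqref{profile} in $\xi$. For the second, differentiate the equation $L(k\partial,\mu)U-\Omega U'+\cN(U;k,\mu)=0$ in $a$. Since $U=aV_0+O(a^2)$ and $\partial_\mu\cN=O(a^2)$, we obtain the stated expansion with $f=-2(\mu_2L_\mu V_0-\Omega_2V_0')$. This function is real, and $\ell\hat f(1)=-2(b\mu_2-i\Omega_2)=2\gamma$ by \eqref{landau}.
\end{proof}

\section{General stability}\label{s:general}

For $z=(a,q,\sigma)$, put
\[
\cL_z:=\cB_\sigma+\frac{i\sigma\Omega}k=L(k\partial+i\sigma,\mu)-\Omega\partial+\sum_{j\le m_0}N_j(\xi)(k\partial+i\sigma)^j .
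\]
The shift does not change real parts of the spectrum. The coefficients $N_j$ of $D\cN(U)$ are smooth functions of $(a,q)$ with values in $H^1\subset L^\infty$, and they are $O(a)$. Thus $\cL_z:H^m\to L^2$ depends smoothly on $z$. It has the two symmetries
\begin{equation}\label{sym}
\cL_{(-a,q,\sigma)}=T\cL_{(a,q,\sigma)}T,\qquad \overline{\cL_{(a,q,\sigma)}v}=\cL_{(a,q,-\sigma)}\bar v .
\end{equation}

\subsection{Localization of the spectrum}

\begin{lemma}\label{local}
{\rm(a)} For every sufficiently small $\delta>0$, and all $z$ near $0$, the spectrum of $\cL_z$ in $\Re\lambda\ge-\delta$ lies in the disc $|\lambda|<\delta$.

\noindent {\rm(b)} For each $\sigma_1>0$ there is $\delta_1>0$ such that $\Re\spec\cL_z<-\delta_1$ whenever $\sigma_1\le|\sigma|\le k/2$ and $(a,q)$ is sufficiently small.
\end{lemma}

\begin{proof}
Let $\cL_z^0$ be $\cL_z$ with the terms $N_j$ removed. It acts on the mode $\eta$ by
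\[
S_\eta(z)=S(\eta k+\sigma,\mu)-i\eta\Omega .
\]
By (H5), $\lambda-\cL^0_z:H^m\to L^2$ is invertible unless $\lambda$ is an eigenvalue of some $S_\eta(z)$.

We claim that if a closed set $Z\subset\{\Re\lambda\ge-\delta_0\}$ misses the spectrum of $\cL_{z_0}$, where $z_0=(0,0,\sigma_0)$, then it misses the spectrum of $\cL_z$ for all $z$ near $z_0$. Indeed, for such $z$,
\begin{equation}\label{resolvent}
|(\lambda-S_\eta(z))^{-1}|\le C(1+|\eta|)^{-m_0},\qquad\lambda\in Z,\ \eta\in\ZZ .
\end{equation}
For large $|\eta|$ this is (H6). For the finitely many other $\eta$ it follows from continuity and the decay of the resolvent as $|\lambda|\to\infty$. Hence $(\cL_z-\cL_z^0)(\lambda-\cL_z^0)^{-1}$ is $O(a)$ on $L^2$, uniformly for $\lambda\in Z$, and a Neumann series proves the claim.

By (H6), $\cL_{z_0}$ has only finitely many eigenvalues in $\Re\lambda\ge-\delta_0$. By (H2)--(H3), the only one with $\Re\lambda\ge0$ is $0$ when $\sigma_0=0$, and there is none when $0<|\sigma_0|\le3k_*/4$. For (a), apply the claim with $\sigma_0=0$ and $Z=\{\Re\lambda\ge-\delta,\ |\lambda|\ge\delta\}$. For (b), apply it to a half-plane at each point of the compact set $\sigma_1\le|\sigma_0|\le3k_*/4$, and take a finite subcover.
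\end{proof}

\subsection{The reduced matrix}
Fix $\delta$ as in Lemma \ref{local}(a). For $z$ near $0$, the spectral projection
\[
P(z)=\frac1{2\pi i}\oint_{|\lambda|=\delta}(\lambda-\cL_z)^{-1}\,d\lambda
\]
is smooth in $z$, commutes with $\cL_z$, and has constant rank \cite[\S III.6.4, \S IV.3.4]{K}. Since $P(0)=E\Lambda$, the rank is two. Put $\Phi(z)=\Lambda P(z)$. Then $\Phi(0)=\Lambda$, so $\Phi E$ is invertible and $\Phi$ maps $\operatorname{ran}P$ isomorphically onto $\CC^2$. There is thus a unique $2\times2$ matrix $M(z)$ with
\begin{equation}\label{intertwine}
\Phi(z)\cL_z=M(z)\Phi(z).
\end{equation}
It equals $\Phi\cL_zE(\Phi E)^{-1}$, so it is smooth, and $M(0)=0$. Its eigenvalues, counted with multiplicity, are those of $\cL_z$ in $|\lambda|<\delta$.

\begin{proposition}\label{reduced}
$M(z)=M_0(z)+O(|z|^3)$, where $M_0$ is the Ginzburg--Landau symbol \eqref{M0}.
\end{proposition}

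\begin{proof}
By \eqref{sym} and $\Lambda T=-\Lambda$, we have $\Phi(-a,q,\sigma)=-\Phi(a,q,\sigma)T$. Uniqueness in \eqref{intertwine} then shows that $M$ is even in $a$. Consequently, for a constant matrix $G$,
\[
M(a,q,\sigma)=M(0,q,\sigma)+a^2G+O(|z|^3).
\]

At $a=0$, the operator $\cL_z$ is a Fourier multiplier. The projection $P(z)$ acts on the modes $\pm1$ by the critical eigenprojections of $S_{\pm1}(z)$ and annihilates the other modes. Using \eqref{a0}, we get
\[
M(0,q,\sigma)=\diag\Big(\tl(k+\sigma,\mu)-\tl(k,\mu),\ \overline{\tl(k-\sigma,\mu)-\tl(k,\mu)}\Big).
\]
Since $\mu=O(q^2)$, \eqref{normal} shows that this is the first term of \eqref{M0}, up to $O(|z|^3)$.

At $q=\sigma=0$, apply $\Phi=\Lambda+O(a)$ to the two identities of Lemma \ref{modes}, and use \eqref{intertwine}. We have $\Phi V'=(i,-i)^T+O(a)$ and $\Phi\,\partial_aU=(1,1)^T+O(a)$. The terms of order $a^2$ therefore give
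\[
G\begin{pmatrix}1\\-1\end{pmatrix}=0,\qquad G\begin{pmatrix}1\\1\end{pmatrix}=2\begin{pmatrix}\gamma\\ \bar\gamma\end{pmatrix}.
\]
So $a^2G$ is the second term of \eqref{M0}.
\end{proof}

\subsection{Proof of the main theorems}
Proposition \ref{reduced} alone does not decide stability when $|\sigma|\ll\eps$, because its error can exceed $\sigma^2$. The next lemma removes this difficulty.

\begin{lemma}\label{divide}
$\Delta(M(z))=\sigma^2\big(D(z)+O(|z|^7)\big)$.
\end{lemma}

\begin{proof}
The function $R(z)=\Delta(M(z))-\sigma^2D(z)$ is smooth. Since $\Delta$ is quartic and $M_0=O(|z|^2)$, Proposition \ref{reduced} gives $R=O(|z|^9)$. By Taylor's theorem, $\partial_\sigma^2R=O(|z|^7)$.

By \eqref{sym}, changing the sign of $\sigma$ conjugates the eigenvalues of $M$. So $R$ is even in $\sigma$, by \eqref{Delta}. At $\sigma=0$ one eigenvalue is zero by Lemma \ref{modes}, so $R=0$ there. Thus $R=\partial_\sigma R=0$ at $\sigma=0$, and two integrations in $\sigma$ give $R=O(\sigma^2|z|^7)$.
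\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho^2=a^2+q^2$. If $h_c\ge0$, then \eqref{scale} and \eqref{kappas} give
\[
4q^2-h_ca^2=(4+h_c)\rho^2\big(\kappa^2-\kappa_c^2+O(\eps)\big).
\]
So, for small $\eps$, cases (i) and (ii) of the theorem fall under the corresponding cases of Lemma \ref{cones}. If $h_c<0$, every wave falls under Lemma \ref{cones}(ii), with $\nu=\min(4,-h_c)$.

\emph{Instability.} Take $\sigma$ from Lemma \ref{cones}(ii). For small $\rho$, Lemma \ref{divide} gives
\[
\Delta(M)\le\sigma^2\big(-c\rho^6+O(\rho^7)\big)<0 .
\]
By \eqref{Delta}, $M$ has an eigenvalue with positive real part, and hence so does $\cB_\sigma$.

\emph{Stability.} By Lemma \ref{cones}(i), Proposition \ref{reduced} and Lemma \ref{divide}, there are $c,\sigma_1>0$, depending on $\nu$, such that for $\rho,|\sigma|\le\sigma_1$ the eigenvalues $\lambda_1,\lambda_2$ of $M(z)$ satisfy
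\[
\Re\lambda_1+\Re\lambda_2\le-c|z|^2,\qquad
\Re\lambda_1\,\Re\lambda_2\,|\lambda_1+\bar\lambda_2|^2\ge c\,\sigma^2|z|^6 .
\]
For $\sigma\ne0$, both real parts are therefore negative. Since $|\lambda_j|\le C|z|^2$, the second inequality gives $\Re\lambda_j\le-\theta\sigma^2$, with $\theta>0$ independent of $z$. For $\sigma=0$, one eigenvalue is $0$. As $a\neq0$, the first inequality shows that the other has negative real part, so $0$ is simple.

By Lemma \ref{local}, for small $\eps$ all remaining spectrum, for all $|\sigma|\le k/2$, lies in $\Re\lambda<-\min(\delta,\delta_1)$. Decreasing $\theta$ if necessary, we obtain \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The decomposition of the spectrum follows from Lemma \ref{local}(a) and the construction of $M$. By \eqref{ahat} and Proposition \ref{reduced}, the matrix $\eps^{-2}M(\eps\hat a,\eps\kappa,\eps s)$ is smooth in $(\eps,\kappa,s)$ up to $\eps=0$, where it equals $M_0(\sqrt{1-\kappa^2},\kappa,s)$. At $\eps=s=0$ its eigenvalues $-2(1-\kappa^2)$ and $0$ are distinct. So $\hat\lambda_1,\hat\lambda_2$ are smooth for small $\eps,s$, uniformly in $\kappa^2\le1-\nu$, and their Taylor coefficients in $s$ are within $O(\eps)$ of those at $\eps=0$. Moreover, $\hat\lambda_2=0$ at $s=0$ by Lemma \ref{modes}. At $\eps=0$, \eqref{trw} gives
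\[
\sqrt w=(1-\kappa^2)+2i\beta\kappa s+\Big(\frac{2\kappa^2(1+\beta^2)}{1-\kappa^2}-\alpha\beta\Big)s^2+O(|s|^3).
\]
Substituting in $\hat\lambda_{1,2}=\frac12\tr M_0\mp\sqrt w$ yields \eqref{expansion}.
\end{proof}

\begin{remark}
Hypothesis (H6) was used only in Lemma \ref{local}, and only to control large $|\lambda|$. On bounded sets of $\lambda$, \eqref{resolvent} follows from (H5) with $m_0=m$. Without (H6), therefore, the instability statements and \eqref{expansion} remain true, and Theorem \ref{main}(i) holds for the part of the spectrum in any fixed disc.
\end{remark}

\section{Two examples}\label{s:examples}

The following examples, which do not rely on Sections \ref{s:exist}--\ref{s:general}, show that both changes to the statement of \cite[Theorem 1.2]{WZ2} are needed.

\begin{example}[Instability inside the Eckhaus band]\label{ex1}
Regard
\begin{equation}\label{example}
\psi_t=(1+i\alpha)(\partial_x-i)^2\psi+\mu\psi-(1+i\beta)|\psi|^2\psi
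\end{equation}
as a real parabolic system for $u=(\Re\psi,\Im\psi)$. Its symbol has eigenvalues
\[
\mu-(1+i\alpha)(k-1)^2,\qquad \mu-(1-i\alpha)(k+1)^2 .
\]
So (H1)--(H6) hold, with $k_*=1$ and $\Omega_*=0$. The substitution $\psi=e^{ix}A$ turns \eqref{example} exactly into \eqref{cgl}, with $b=1$. The waves are $\psi=ae^{i\xi}$ with $a^2+q^2=\eps^2$, and $M_0$ is the exact symbol of their linearization.

Take $(\alpha,\beta)=(5,1)$ and $\kappa^2=\frac12$, so that $\kappa^2=\frac56\kappa_S^2$. At $a=q=\sigma=\eps/\sqrt2$, \eqref{trw} gives $p=\eps^2$ and $w=(-\frac{15}2+6i)\eps^4$. Hence
\[
\Delta(M_0)=\big(1+\tfrac{15}2-9\big)\eps^8=-\tfrac12\eps^8<0 .
\]
These waves lie well inside the Eckhaus band and are exponentially unstable for every $\eps>0$.
\end{example}

\begin{example}[Instability at high frequency]\label{ex2}
Take $\alpha=\beta=0$ in \eqref{example}, add $(\partial_x-i)^3\psi$ to the right side, and append the complex equation
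\[
v_t=-v+(1+i|\psi|^2)\,\partial_x^3v .
\]
The resulting real system is quasilinear and satisfies (H1)--(H5), with $\kappa_c^2=\kappa_S^2=\frac13$. Its waves are $(\psi,v)=(ae^{i\xi},0)$. In the linearization about any of them, the mode $v=e^{i\zeta x}$ has growth rate $-1+a^2\zeta^3$. So every one of these waves is unstable.
\end{example}

\end{document}
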